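\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\newcommand{\Ksep}{K_{\mathrm{sep}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{Squashed entanglement is monotone under separable operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Recently, L. Lami showed that squashed entanglement bounds the entanglement that can be distilled by PPT operations, even though these operations can increase it. We prove that separable operations cannot increase squashed entanglement, even on average over measurement outcomes, by showing that the conditional mutual information of a locally filtered state is dominated by a bilinear function of the two filters. It follows that squashed entanglement bounds the secret key obtainable from a state or a channel when separable operations are free. We also construct a channel that is both PPT and dually non-entangling, and that turns a state of arbitrarily small squashed entanglement into an almost perfect private bit.
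\end{abstract}

\maketitle

\section{Introduction}

M. Christandl and A. Winter \cite{CW} introduced squashed entanglement and proved that it does not increase under local operations and classical communication (LOCC). Their proof applies the chain rule to one message at a time. It therefore says nothing about separable operations, a strictly larger class \cite{Bennett} whose members need not decompose into messages at all. The difference matters: there are LOCC monotones that a separable operation can increase \cite{CCL}. For the still larger class of PPT operations monotonicity is known to fail, because squashed entanglement is faithful \cite{BCY}, although Lami \cite{Lami} has shown that it continues to bound distillable entanglement. As far as we know, the intermediate case has been open since the measure was introduced. In this paper we settle it by proving that squashed entanglement is monotone under all separable operations.

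We prove more, namely that a separable instrument on $AB$ does not increase the average of $I(A;B|E)$ for any state $\rho_{ABE}$. Two special cases were known. For pure states of $AB$ the statement follows from work of Gheorghiu and Griffiths \cite{GG}. For classical random variables it contains the inequality of Romashchenko and Zimand \cite{RZ} that conditioning on a partition into rectangles does not increase mutual information; see also \cite{KRV}. The classical arguments compare a distribution with a Markov chain having the same marginals, and a quantum state usually has no such Markov chain. We work instead with the operator in Kim's extension of strong subadditivity \cite{Kim}. Our main technical point is that this operator, which acts on Bob's system, is a concave function of a filter applied by Alice. A tangent argument of Lieb \cite{Lieb} then gives an upper bound that is linear in each party's filter.

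Section 2 collects the definitions and the known results that we use.

Section 3 contains the bilinear bound and the monotonicity theorem.

In Section 4, we deduce bounds on catalytic conversions, on distillable key and on secret key capacities under separable operations. These extend bounds proved for LOCC in \cite{Christandl, TGW, Wilde}.

Finally, in Section 5, we show that the theorem does not extend to the usual relaxations of separable operations, even when their defining conditions are imposed simultaneously.

\section{Preliminaries on Entropies and Separable Operations}

Suppose that Alice and Bob hold quantum systems $A$ and $B$. All Hilbert spaces are finite dimensional, and we use the same letter for a system and its Hilbert space. Subscripts denote marginals, $1$ denotes an identity operator, and a {\it channel} is a completely positive, trace preserving map.

We shall need entropies of positive operators that are not normalized. Logarithms are natural, and $\log\tau$ is defined to be $0$ on the kernel of $\tau\ge0$. We set
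\[ S(\tau)=-\Tr\tau\log\tau \quad\text{and}\quad D(\tau\|\tau')=\Tr\tau(\log\tau-\log\tau'), \]
where the second expression is used only when the support of $\tau$ lies in that of $\tau'$. The {\it data processing inequality} \cite{Lindblad} states that for every channel $\Lambda$,
\begin{equation}\label{dp}
D\big(\Lambda(\tau)\|\Lambda(\tau')\big)\le D(\tau\|\tau').
\end{equation}
Since $D$ is additive over direct sums, applying \eqref{dp} to a partial trace gives
\begin{equation}\label{subadd}
D(\tau_1+\tau_2\|\tau_1'+\tau_2')\le D(\tau_1\|\tau_1')+D(\tau_2\|\tau_2').
\end{equation}

A real function $h$ on the positive operators is called {\it homogeneous} if $h(tP)=th(P)$ for $t\ge0$, and {\it superadditive} if $h(P_1+P_2)\ge h(P_1)+h(P_2)$. We call a function on the positive operators {\it linear} if it is the restriction of a real linear map on the self-adjoint operators. Note that $D(t\tau\|t\tau')=tD(\tau\|\tau')$. Hence, by \eqref{subadd}, the {\it conditional entropy}
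\[ S(B|E)_\tau=S(\tau_{BE})-S(\tau_E)=-D(\tau_{BE}\|1\otimes\tau_E) \]
is a homogeneous, superadditive function of $\tau_{BE}$. The {\it conditional mutual information}
\[ I(A;B|E)_\tau=S(\tau_{AE})+S(\tau_{BE})-S(\tau_E)-S(\tau_{ABE}) \]
is also homogeneous.

The {\it squashed entanglement} of a state $\rho_{AB}$ is
\[ \Esq(\rho_{AB})=\tfrac12\inf I(A;B|E)_\rho, \]
where the infimum is over all states $\rho_{ABE}$ extending $\rho_{AB}$. By \cite{CW}, it is convex, it vanishes on separable states, it is at most $\log\dim A$, and
\begin{equation}\label{super}
\Esq(\rho_{A_1A_2:B_1B_2})\ge\Esq(\rho_{A_1B_1})+\Esq(\rho_{A_2B_2}),
\end{equation}
with equality when $\rho=\rho_{A_1B_1}\otimes\rho_{A_2B_2}$. By \cite{KW}, it is monogamous:
\begin{equation}\label{mono}
\Esq(\rho_{A:B_1B_2})\ge\Esq(\rho_{AB_1})+\Esq(\rho_{AB_2}).
\end{equation}

We now recall the classes of operations. Let $a_k:A\to A'$ and $b_k:B\to B'$ be finitely many linear maps satisfying
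\begin{equation}\label{complete}
\sum_k a_k^*a_k\otimes b_k^*b_k=1,
\end{equation}
and put $c_k=a_k\otimes b_k$. Given a partition of the indices into sets $J_x$, the family of maps $\Lambda_x(\tau)=\sum_{k\in J_x}c_k\tau c_k^*$ is called a {\it separable instrument}. When there is only one outcome $x$, it is called a {\it separable channel}.

Let $\Gamma$ denote transposition on Bob's system. A channel $\Lambda$ is called {\it PPT} if $\Gamma\circ\Lambda\circ\Gamma$ is completely positive. An operator is {\it separable} if it is a sum of operators $P\otimes Q$ with $P,Q\ge0$. The channel $\Lambda$ is {\it non-entangling} if it maps separable operators to separable operators, and {\it dually non-entangling} \cite{CVGG} if both $\Lambda$ and its adjoint $\Lambda^*$ do so. A separable channel has all three properties.

Lastly, we recall private states \cite{HHHO}. Let $\Phi_K$ be the maximally entangled state on $\mathbb C^K\otimes\mathbb C^K$, and let $\sigma$ be a state on two further systems, one held by each party. A {\it private state with $K$ key values} is a state $W(\Phi_K\otimes\sigma)W^*$, where $W=\sum_{s,t}\kb{s}{s}\otimes\kb{t}{t}\otimes W_{st}$ and each $W_{st}$ is unitary. The following is due to Wilde \cite{Wilde}.

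\begin{thm}\label{private}
There is a non-negative function $\theta$ with $\theta(\varepsilon)\to0$ as $\varepsilon\to0$, independent of all dimensions, with the following property. If $\gamma$ is a private state with $K$ key values and $\omega$ is a state with $\|\omega-\gamma\|_1\le\varepsilon$, then
\[ \Esq(\omega)\ge\big(1-\theta(\varepsilon)\big)\log K-\theta(\varepsilon). \]
\end{thm}

\section{Bilinear bounds for conditional mutual information}

Equation \eqref{complete} is a linear relation among the operators $a_k^*a_k\otimes b_k^*b_k$. To use it, we look for an upper bound on the conditional mutual information of each branch that is linear in this operator. The first lemma is the device used by Lieb in \cite{Lieb} to prove his triple matrix inequality.

\begin{lemma}\label{tangent}
Let $h$ be a homogeneous, superadditive function on the positive operators on $A$ that is differentiable at $1$, with derivative $L$. Then $h(P)\le L(P)$ for all $P\ge0$, and $h(1)=L(1)$.
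\end{lemma}

\begin{proof}
For $t>0$ we have $h(1+tP)-h(1)\ge th(P)$, with equality when $P=1$. Divide by $t$ and let $t\to0$.
\end{proof}

\begin{lemma}\label{filter}
Let $\tau$ and $\tau'$ be positive operators on $A\otimes U$, with the support of $\tau$ contained in that of $\tau'$. Then
\[ P\mapsto D\big(P^{1/2}\tau P^{1/2}\,\big\|\,P^{1/2}\tau'P^{1/2}\big) \]
is a homogeneous, superadditive function on the positive operators on $A$.
\end{lemma}

\begin{proof}
Homogeneity is clear. Let $P=P_1+P_2$ and put $v_j=P_j^{1/2}P^{-1/2}$, where the inverse is taken on the support of $P$. Then $v_1^*v_1+v_2^*v_2$ is the projection onto this support, and $v_jP^{1/2}=P_j^{1/2}$. Thus $z\mapsto v_1zv_1^*\oplus v_2zv_2^*$ is a channel on the operators on $(\operatorname{supp}P)\otimes U$. It sends $P^{1/2}\tau P^{1/2}$ to $P_1^{1/2}\tau P_1^{1/2}\oplus P_2^{1/2}\tau P_2^{1/2}$, and likewise for $\tau'$. The result follows from \eqref{dp}.
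\end{proof}

\begin{thm}\label{majorant}
For every state $\rho_{ABE}$ there is a self-adjoint operator $\Omega$ on $A\otimes B$ such that $\Tr\Omega=I(A;B|E)_\rho$ and
\[ I(A';B'|E)_{(a\otimes b)\rho(a\otimes b)^*}\le\Tr\big[\Omega\,(a^*a\otimes b^*b)\big] \]
for all linear maps $a:A\to A'$ and $b:B\to B'$.
\end{thm}

\begin{proof}
Entropies are unchanged by isometries on the individual systems. So, by polar decomposition, it is enough to consider $a=P^{1/2}$ and $b=Q^{1/2}$ with $P,Q\ge0$.

Extend $\rho$ to a pure state on $ABEF$, still denoted $\rho$, and set
\[ \rho^{P,Q}=(P^{1/2}\otimes Q^{1/2})\,\rho\,(P^{1/2}\otimes Q^{1/2}),\qquad \rho^P=\rho^{P,1}. \]
Let $U$ be a collection of some of the four systems. If $U$ contains $A$, then $\rho_U^{P,Q}=P^{1/2}\rho_U^{1,Q}P^{1/2}$. If $U$ omits $A$, then $\rho_U^{P,Q}$ is linear in $P$. If $U$ omits $B$, then $\rho_U^{P,Q}$ is linear in $Q$ and $\rho_U^{P,Q}\le\|Q\|\rho_U^P$. In this last case we may define
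\[ D_U(P,Q)=D\big(\rho_U^{P,Q}\,\big\|\,\rho_U^P\big). \]
Now let
\begin{equation}\label{defh}
h(P,Q)=I(A;B|E)_{\rho^{P,Q}}+\sum_{U\in\{E,F\}}\big(D_{AU}(P,Q)-D_U(P,Q)\big).
\end{equation}
We claim that
\begin{enumerate}
\item $h(P,Q)\ge I(A;B|E)_{\rho^{P,Q}}$, with equality when $Q=1$,
\item $h$ is linear in $Q$,
\item $h$ is homogeneous and superadditive in $P$, and
\item for each $Q$, the function $h(\,\cdot\,,Q)$ is differentiable at $1$.
\end{enumerate}

We first show how the theorem follows. Let
\[ L(P,Q)=\frac{d}{dt}\Big|_{t=0}h(1+tP,Q). \]
This is linear in $P$ by (4) and linear in $Q$ by (2). Hence there is a self-adjoint $\Omega$ with $L(P,Q)=\Tr[\Omega(P\otimes Q)]$. By (1), (3) and Lemma~\ref{tangent},
\[ I(A;B|E)_{\rho^{P,Q}}\le h(P,Q)\le L(P,Q), \]
and both inequalities are equalities when $P=Q=1$, as required.

It remains to prove the claims. Applying \eqref{dp} to the partial trace over $A$ gives $D_{AU}\ge D_U$, and both sides vanish when $Q=1$. This proves (1).

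The operator $\rho^{P,Q}$ has rank at most one, so complementary marginals have the same entropy. This gives two expressions for the conditional mutual information of $\rho^{P,Q}$, one omitting $B$ and the other omitting $A$:
\begin{equation}\label{twoforms}
I(A;B|E)=S(A|E)+S(A|F)=S(B|E)+S(B|F).
\end{equation}
Substituting the first expression into \eqref{defh} and using $S(\tau)+D(\tau\|\tau')=-\Tr\tau\log\tau'$, we obtain
\begin{equation}\label{cross}
h(P,Q)=\sum_{U\in\{E,F\}}\Big(\Tr\big[\rho_U^{P,Q}\log\rho_U^P\big]-\Tr\big[\rho_{AU}^{P,Q}\log\rho_{AU}^P\big]\Big).
\end{equation}
None of the logarithms depends on $Q$, and this proves (2).

For (3), fix $Q$ and use the second expression in \eqref{twoforms}. The operators $\rho_{BE}^{P,Q}$ and $\rho_{BF}^{P,Q}$ are linear in $P$, so $S(B|E)$ and $S(B|F)$ are homogeneous and superadditive in $P$. Let $U\in\{E,F\}$. The function $D_{AU}$ is homogeneous and superadditive in $P$ by Lemma~\ref{filter}, applied with $\tau=\rho_{AU}^{1,Q}$ and $\tau'=\rho_{AU}$. Both $\rho_U^{P,Q}$ and $\rho_U^P$ are linear in $P$, so $-D_U$ is homogeneous and superadditive by \eqref{subadd}. This accounts for every term of \eqref{defh}.

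For (4), let $U$ be one of $E,F,AE,AF$. For invertible $P$, the operators $\rho_U^{P,Q}$ and $\rho_U^P$ depend smoothly on $P$, and $\rho_U^P$ has the same rank as $\rho_U$. Indeed, $\rho_U^P=P^{1/2}\rho_UP^{1/2}$ if $U$ contains $A$, and $\|P^{-1}\|^{-1}\rho_U\le\rho_U^P\le\|P\|\rho_U$ otherwise. So there is a $c>0$ such that the spectrum of $\rho_U^P$ lies in $\{0\}\cup(c,\infty)$ for all $P$ near $1$. For these $P$ we have $\log\rho_U^P=g(\rho_U^P)$, where $g$ is the holomorphic function equal to $0$ for $\operatorname{Re}z<c/2$ and to $\log z$ for $\operatorname{Re}z>c/2$. Hence $\log\rho_U^P$ is smooth near $P=1$, and (4) follows from \eqref{cross}.
\end{proof}

\begin{cor}\label{cmi}
Let $\rho_{ABE}$ be a state and let $c_k=a_k\otimes b_k$ satisfy \eqref{complete}. Write $c_k\rho c_k^*=p_k\rho_k$, where $\rho_k$ is a state. Then
\[ \sum_kp_k\,I(A';B'|E)_{\rho_k}\le I(A;B|E)_\rho. \]
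\end{cor}

\begin{proof}
By homogeneity and Theorem~\ref{majorant}, the left hand side is at most $\sum_k\Tr[\Omega\,c_k^*c_k]=\Tr\Omega$.
\end{proof}

\begin{thm}\label{main}
Let $\rho_{AB}$ be a state and let $(\Lambda_x)$ be a separable instrument. Write $\Lambda_x(\rho)=q_x\omega_x$, where $\omega_x$ is a state. Then
\[ \sum_xq_x\Esq(\omega_x)\le\Esq(\rho). \]
In particular, $\Esq(\Lambda(\rho))\le\Esq(\rho)$ for every separable channel $\Lambda$.
\end{thm}

\begin{proof}
Fix an extension $\rho_{ABE}$ and let $p_k$ and $\rho_k$ be as in Corollary~\ref{cmi}. Then $q_x\omega_x=\sum_{k\in J_x}p_k(\rho_k)_{A'B'}$. By the convexity of $\Esq$, and since $\rho_k$ extends $(\rho_k)_{A'B'}$,
\begin{align*}
\sum_xq_x\Esq(\omega_x)&\le\sum_kp_k\Esq\big((\rho_k)_{A'B'}\big)\\
&\le\frac12\sum_kp_k\,I(A';B'|E)_{\rho_k}\le\frac12I(A;B|E)_\rho.
\end{align*}
Now take the infimum over all extensions.
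\end{proof}

\begin{remark}
By \eqref{cross}, we can write $h(P,Q)=\Tr[Q\,T(P)]$ for an operator $T(P)$ on $B$. The positivity of $T(1)$ is Kim's operator extension of strong subadditivity \cite{Kim}. Claim (3) says that $T(P_1+P_2)\ge T(P_1)+T(P_2)$. The trace of this inequality expresses monotonicity under a measurement by Alice, which is the step used in \cite{CW}.
\end{remark}

\begin{remark}
The difficulty comes from the fact that both parties condition on the same system. To see this, consider the conditional entanglement of mutual information \cite{YHW}, which is the infimum of $\frac12\Delta(\rho)$ over extensions $\rho_{ABGH}$, where
\[ \Delta=S(A|G)+S(B|H)-S(AB|GH). \]
Put $\pi=\rho_{AG}\otimes\rho_{BH}$, $\rho^k=c_k\rho c_k^*$ and $\pi^k=c_k\pi c_k^*$. Each $\pi^k$ is a tensor product across $A'G:B'H$, so applying \eqref{dp} to the partial traces over $A'$ and over $B'$ gives
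\[ \Delta(\rho^k)\le D(\rho^k\|\pi^k)-D(\rho^k_{GH}\|\pi^k_{GH}). \]
By \eqref{dp} and \eqref{subadd}, the sum over $k$ is at most $D(\rho\|\pi)-D(\rho_{GH}\|\pi_{GH})=\Delta(\rho)$. So this measure is also monotone under separable instruments. The same proof is not available for $I(A;B|E)$, which can be much smaller than the relative entropy distance from $\rho$ to the quantum Markov chains \cite{ILW}.
\end{remark}

\section{Bounding rates under separable operations}

The relative entropy of entanglement is monotone under separable operations, but it is neither additive nor monogamous. Theorem~\ref{main} makes both properties available. We begin with conversions that use a catalyst, which is allowed to end up correlated with the output.

\begin{cor}\label{catalyst}
Let $\rho_{AB}$ and $\tau_{A_0B_0}$ be states. Suppose that a separable channel maps $\rho^{\otimes n}\otimes\tau$ to a state $\omega$ on $A_0A_1\cdots A_m:B_0B_1\cdots B_m$ with $\omega_{A_0B_0}=\tau$. Then
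\[ \sum_{i=1}^m\Esq(\omega_{A_iB_i})\le n\Esq(\rho). \]
\end{cor}

\begin{proof}
By \eqref{super} and Theorem~\ref{main},
\[ \Esq(\tau)+\sum_{i=1}^m\Esq(\omega_{A_iB_i})\le\Esq(\omega)\le n\Esq(\rho)+\Esq(\tau). \qedhere \]
\end{proof}

We turn next to secret key. Here one cannot pass to PPT operations and appeal to \cite{Lami}, since PPT states can be arbitrarily close to private states \cite{HHHO}.

\begin{defn}
Say that a sequence of bipartite states $\omega_n$ {\it has key rate $R$} if there are private states $\gamma_n$, with at least $e^{nR}$ key values, such that $\|\omega_n-\gamma_n\|_1\to0$.
\begin{enumerate}
\item For a state $\rho$, let $\Ksep(\rho)$ be the supremum of the key rates of the sequences $\Lambda_n(\rho^{\otimes n})$, where the $\Lambda_n$ are separable channels.
\item For a channel $\mathcal N$ from Alice to Bob, let $\Ksep(\mathcal N)$ be the supremum of the key rates of the sequences in which $\omega_n$ is obtained from a separable state by $n$ uses of $\mathcal N$, interleaved with arbitrary separable channels.
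\end{enumerate}
\end{defn}

Recall from \cite{TGW} that $\Esq(\mathcal N)$ is the supremum of $\Esq\big((\mathrm{id}\otimes\mathcal N)(\varphi)\big)$ over pure states $\varphi$. It is shown there that if Alice sends part of her system to Bob through $\mathcal N$, then the squashed entanglement of their joint state increases by at most $\Esq(\mathcal N)$.

\begin{thm}\label{key}
For every state $\rho$ and every channel $\mathcal N$,
\[ \Ksep(\rho)\le\Esq(\rho)\quad\text{and}\quad\Ksep(\mathcal N)\le\Esq(\mathcal N). \]
\end{thm}

\begin{proof}
Let $e$ denote $\Esq(\rho)$ in the first case and $\Esq(\mathcal N)$ in the second. In the first case, $\Esq(\omega_n)\le ne$ by additivity and Theorem~\ref{main}. In the second case the squashed entanglement starts at $0$, increases by at most $e$ with each use of $\mathcal N$, and by Theorem~\ref{main} does not increase at the other steps. So again $\Esq(\omega_n)\le ne$. Let $\varepsilon_n=\|\omega_n-\gamma_n\|_1$. For large $n$, Theorem~\ref{private} gives
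\[ \big(1-\theta(\varepsilon_n)\big)nR-\theta(\varepsilon_n)\le ne. \]
Dividing by $n$ and letting $n\to\infty$ yields $R\le e$.
\end{proof}

Together with \eqref{mono}, this gives the following.

\begin{cor}
For every state $\rho_{AB_1\cdots B_k}$ we have $\sum_i\Ksep(\rho_{AB_i})\le\log\dim A$.
\end{cor}

\begin{remark}
Let $\alpha_d$ be the antisymmetric state on $\mathbb C^d\otimes\mathbb C^d$, with $d$ even. By \cite{CSW}, its regularized relative entropy of entanglement is at least $\frac12\log\frac43$, while $\Esq(\alpha_d)\le\log(1+2/d)$. Thus Theorem~\ref{key} shows that $\Ksep(\alpha_d)\to0$, which the relative entropy bound of \cite{HHHO} cannot detect.
\end{remark}

\section{Separating separable operations from their relaxations}

A PPT channel can increase squashed entanglement simply by preparing a PPT entangled state, but such a channel is not non-entangling. In this section we show that monotonicity fails even for channels that are both PPT and dually non-entangling. The input is an unbalanced version of the antisymmetric state of \cite{CSW}.

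\begin{lemma}\label{input}
Let $k,m\ge1$ and $d=km+1$. Let $A=\mathbb C^d$ and $B=(\mathbb C^d)^{\otimes m}$, let $X$ be the projection onto the antisymmetric subspace of $A\otimes B=(\mathbb C^d)^{\otimes(m+1)}$, and let $\rho=X/\Tr X$. Then
\begin{enumerate}
\item $\Tr X\sigma\le1/(m+1)$ for every separable state $\sigma$, and
\item $\Esq(\rho)\le(\log d)/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in A$ and $v\in B$ be unit vectors, and let $N_i$ denote $\kb uu$ acting on the $i$th of the $m+1$ factors. On the antisymmetric subspace we have $\sum_iN_i\le1$. So for every antisymmetric unit vector $w$,
\[ |\langle w,u\otimes v\rangle|^2\le\langle N_1w,w\rangle=\frac1{m+1}\sum_i\langle N_iw,w\rangle\le\frac1{m+1}. \]
Taking the supremum over $w$ and then convex combinations proves (1).

For (2), take the antisymmetric unit vector in $(\mathbb C^d)^{\otimes d}$ and divide the factors into $A$ and $k$ blocks $B_1,\ldots,B_k$ of size $m$. The marginal on $AB_i$ is supported on the antisymmetric subspace and commutes with the action of the unitary group there. That action is irreducible, so the marginal is $\rho$. Now \eqref{mono} gives $k\Esq(\rho)\le\log d$.
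\end{proof}

The output is built from a private state of the kind used in \cite{HPHH}. Fix $r\ge2$ and a primitive $r$th root of unity $\zeta$. Give each party the space $\mathbb C^2\otimes\mathbb C^r$, with basis $\ket{s,i}$, and define
\begin{gather*}
v_{ij}=\tfrac1{\sqrt2}\big(\zeta^{ij}\ket{0,i}\ket{0,j}+\ket{1,j}\ket{1,i}\big),\qquad
x_i=\ket{0,i}\ket{1,i},\qquad y_j=\ket{1,j}\ket{0,j},\\
\gamma=\frac1{r^2}\sum_{i,j}\kb{v_{ij}}{v_{ij}},\qquad
\tau=\frac1{2r}\sum_i\big(\kb{x_i}{x_i}+\kb{y_i}{y_i}\big).
\end{gather*}
Let $\delta$ be the diagonal part of $\gamma$ in the product basis and let $C=\gamma-\delta$. The states $\delta$ and $\tau$ are diagonal, so they are separable and are fixed by $\Gamma$.

\begin{lemma}\label{output}
With the notation above,
\begin{enumerate}
\item $\gamma$ is a private state with two key values,
\item $\gamma+\tau$ is separable, and
\item $|C^\Gamma|=r^{-1/2}\tau$.
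\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\sigma$ to be maximally mixed, let $W_{00}\ket j\ket i=\zeta^{ij}\ket i\ket j$, and let the other $W_{st}$ be the identity.

For (2), consider the product vectors
\[ \tfrac1{\sqrt2}\big(\zeta^{ij}\ket{0,i}+z\ket{1,j}\big)\otimes\big(\ket{0,j}+\bar z\ket{1,i}\big)=v_{ij}+\tfrac1{\sqrt2}\big(\bar z\zeta^{ij}x_i+zy_j\big). \]
Averaging the corresponding rank one operators over the fourth roots of unity $z$ gives $\kb{v_{ij}}{v_{ij}}+\frac12\kb{x_i}{x_i}+\frac12\kb{y_j}{y_j}$. Averaging this over $i$ and $j$ gives $\gamma+\tau$.

For (3), transposing Bob's factor gives
\[ C^\Gamma=\frac1{2r^2}\sum_{i,j}\big(\zeta^{ij}\kb{x_i}{y_j}+\zeta^{-ij}\kb{y_j}{x_i}\big). \]
The $2r$ vectors $x_i,y_j$ are orthonormal and the matrix $r^{-1/2}(\zeta^{ij})$ is unitary. So $|C^\Gamma|$ is $r^{1/2}/(2r^2)$ times the projection onto their span, and this equals $r^{-1/2}\tau$.
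\end{proof}

\begin{thm}\label{sharp}
For every $\varepsilon>0$ there are a state $\rho$, a private state $\gamma$ with two key values, and a channel $\Lambda$ that is both PPT and dually non-entangling, such that
\[ \Esq(\rho)\le\varepsilon\quad\text{and}\quad\|\Lambda(\rho)-\gamma\|_1\le\varepsilon. \]
\end{thm}

\begin{proof}
Choose $m$ so that $\eta=1/(m+1)\le\varepsilon/2$, and then choose $k$ so that the state $\rho$ of Lemma~\ref{input} has $\Esq(\rho)\le\varepsilon$. The integer $r$ will be chosen last. Let $\Lambda$ perform the measurement $\{X,1-X\}$ and prepare, respectively,
\[ \gamma_1=(1-\eta)\gamma+\eta\tau\quad\text{or}\quad\gamma_0=(1-\eta)\delta+\eta\tau. \]
Thus
\[ \Lambda(Z)=\Tr(Z)\,\gamma_0+(1-\eta)\Tr(XZ)\,C. \]
We have $\Lambda(\rho)=\gamma_1$, so $\|\Lambda(\rho)-\gamma\|_1\le2\eta\le\varepsilon$.

If $\sigma$ is a separable state, then $t=\Tr X\sigma\le\eta$ by Lemma~\ref{input}, and
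\[ \Lambda(\sigma)=(1-\eta)t\,(\gamma+\tau)+(1-\eta)(1-t)\,\delta+\big(\eta-(1-\eta)t\big)\tau \]
is separable by Lemma~\ref{output}. Hence $\Lambda$ is non-entangling.

The Choi operator of $\Gamma\circ\Lambda\circ\Gamma$ is $1\otimes\gamma_0+(1-\eta)(X^\Gamma)^T\otimes C^\Gamma$. By Lemma~\ref{output}, it is bounded below by
\[ \big(\eta-r^{-1/2}\|X^\Gamma\|\big)\,1\otimes\tau. \]
Hence $\Lambda$ is PPT for all large $r$.

Finally, let $M=P\otimes Q$ with $P,Q\ge0$. Then $\Lambda^*(M)=\Tr(M\gamma_0)1+(1-\eta)\Tr(MC)X$. Since $M^\Gamma\ge0$,
\[ |\Tr MC|=|\Tr M^\Gamma C^\Gamma|\le r^{-1/2}\Tr M^\Gamma\tau=r^{-1/2}\Tr M\tau\le\eta^{-1}r^{-1/2}\Tr M\gamma_0. \]
So $\Lambda^*(M)$ is a non-negative multiple of $1+sX$ for some real $s$ with $|s|\le\eta^{-1}r^{-1/2}$. The identity is an interior point of the cone of separable operators on $A\otimes B$, and this space does not depend on $r$. Hence, for all large $r$, the operator $\Lambda^*(M)$ is separable for every such $M$, and $\Lambda$ is dually non-entangling.
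\end{proof}

Combining Theorem~\ref{sharp} with Theorem~\ref{private}, we obtain the following.

\begin{cor}
For every $\varepsilon>0$ there are a state $\rho$ and a channel $\Lambda$ that is both PPT and dually non-entangling, such that $\Esq(\rho)\le\varepsilon$ and $\Esq(\Lambda(\rho))\ge\log2-\varepsilon$.
\end{cor}

\begin{thebibliography}{HHHO05}

\bibitem[B+99]{Bennett}
C. H. Bennett, D. P. DiVincenzo, C. A. Fuchs, T. Mor, E. Rains, P. W. Shor, J. A. Smolin and W. K. Wootters, \emph{Quantum nonlocality without entanglement}, Phys. Rev. A 59 (1999), 1070--1091.

\bibitem[BCY11]{BCY}
F. G. S. L. Brand\~ao, M. Christandl and J. Yard, \emph{Faithful squashed entanglement}, Comm. Math. Phys. 306 (2011), 805--830.

\bibitem[CCL12]{CCL}
E. Chitambar, W. Cui and H.-K. Lo, \emph{Increasing entanglement monotones by separable operations}, Phys. Rev. Lett. 108 (2012), 240504.

\bibitem[CVGG20]{CVGG}
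E. Chitambar, J. I. de Vicente, M. W. Girard and G. Gour, \emph{Entanglement manipulation beyond local operations and classical communication}, J. Math. Phys. 61 (2020), 042201.

\bibitem[Chr06]{Christandl}
M. Christandl, \emph{The structure of bipartite quantum states: insights from group theory and cryptography}, Ph.D. thesis, University of Cambridge, 2006, arXiv:quant-ph/0604183.

\bibitem[CSW12]{CSW}
M. Christandl, N. Schuch and A. Winter, \emph{Entanglement of the antisymmetric state}, Comm. Math. Phys. 311 (2012), 397--422.

\bibitem[CW04]{CW}
M. Christandl and A. Winter, \emph{``Squashed entanglement'': an additive entanglement measure}, J. Math. Phys. 45 (2004), 829--840.

\bibitem[GG08]{GG}
V. Gheorghiu and R. B. Griffiths, \emph{Separable operations on pure states}, Phys. Rev. A 78 (2008), 020304(R).

\bibitem[HHHO05]{HHHO}
K. Horodecki, M. Horodecki, P. Horodecki and J. Oppenheim, \emph{Secure key from bound entanglement}, Phys. Rev. Lett. 94 (2005), 160502.

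\bibitem[HPHH08]{HPHH}
K. Horodecki, \L. Pankowski, M. Horodecki and P. Horodecki, \emph{Low-dimensional bound entanglement with one-way distillable cryptographic key}, IEEE Trans. Inform. Theory 54 (2008), 2621--2625.

\bibitem[ILW08]{ILW}
B. Ibinson, N. Linden and A. Winter, \emph{Robustness of quantum Markov chains}, Comm. Math. Phys. 277 (2008), 289--304.

\bibitem[KRV15]{KRV}
T. Kaced, A. Romashchenko and N. Vereshchagin, \emph{Conditional information inequalities and combinatorial applications}, arXiv:1501.04867.

\bibitem[Kim12]{Kim}
I. H. Kim, \emph{Operator extension of strong subadditivity of entropy}, J. Math. Phys. 53 (2012), 122204.

\bibitem[KW04]{KW}
M. Koashi and A. Winter, \emph{Monogamy of quantum entanglement and other correlations}, Phys. Rev. A 69 (2004), 022309.

\bibitem[Lam26]{Lami}
L. Lami, \emph{On PPT entanglement distillation}, arXiv:2610.12454.

\bibitem[Lie73]{Lieb}
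E. H. Lieb, \emph{Convex trace functions and the Wigner--Yanase--Dyson conjecture}, Adv. Math. 11 (1973), 267--288.

\bibitem[Lin75]{Lindblad}
G. Lindblad, \emph{Completely positive maps and entropy inequalities}, Comm. Math. Phys. 40 (1975), 147--151.

\bibitem[RZ19]{RZ}
A. Romashchenko and M. Zimand, \emph{On a conditional inequality in Kolmogorov complexity and its applications in communication complexity}, arXiv:1905.00164.

\bibitem[TGW14]{TGW}
M. Takeoka, S. Guha and M. M. Wilde, \emph{The squashed entanglement of a quantum channel}, IEEE Trans. Inform. Theory 60 (2014), 4987--4998.

\bibitem[Wil16]{Wilde}
M. M. Wilde, \emph{Squashed entanglement and approximate private states}, Quantum Inf. Process. 15 (2016), 4563--4580.

\end{thebibliography}

\end{document}
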